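# Costello's heat-kernel field theory from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costello showed that the heat kernel of a Calabi–Yau elliptic space defines a symmetric monoidal functor on chains of metrised ribbon graphs. We give a short, complete proof for both parities of the trace. It rests on one identity: a vertex together with one of its edges is a multiplication followed by the heat operator. Applied along the forest of zero-length edges, the identity writes every amplitude in a manifestly smooth form. Applied to a single edge, it gives the symmetry, closedness, contraction and gluing laws. No distributions occur.

## 1. Introduction

**Previous work.** The theorem in question is [C, Theorem 4.5.4]; we follow the arXiv text. Its construction is related to Witten's [W]. One puts a heat kernel on each edge of a metrised ribbon graph and a trace at each vertex. The difficulty is that edges may have length zero, and there the heat kernel is singular.

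Costello first proves six identities for the heat kernel. He then defines the amplitudes in a distributional completion, and deduces the theorem from three lemmas, on non-singularity, contraction and gluing. The theorem is quoted in [CTZ] and [A], and the construction is outlined in [H]. I know of no proof other than the original one.

**What is new.** The theorem and the Feynman rule are Costello's. The contribution here is a proof in which all four of these steps are instances of

$$T_v\,\omega_e=U(t_e)\,m_v. \tag{$\star$}$$

Here $T_v$ is the trace at a vertex $v$, and $\omega_e$ is the kernel on an edge $e$ ending at $v$. The map $m_v$ multiplies the other arguments at $v$, and $U$ is the form-valued heat operator. The kernel on the left is singular at $t_e=0$, but the operator on the right is not.

| Step | In [C] | Here |
|---|---|---|
| The kernel is symmetric and closed | six identities, with an appendix of sign computations | $(\star)$ on the one-edge graph |
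| Smoothness at zero lengths | a distributional completion; non-singularity is asserted from the conditions on the metric | $(\star)$ along a forest |
| Contraction | a delta-function limit | $(\star)$ and $U(0)=1$ |
| Gluing | stated without proof | $(\star)$ and $U(s)U(t)=U(s+t)$ |

No product of distributions has to be defined or shown to be regular. The only analytic input is the spectral theorem for an elliptic operator. No result of [C] is used.

**Credit for ideas.** Costello describes rooted trees informally as composites of products and heat operators [C, §4]. Operator-valued forms on metric graphs also appear in Losev's topological quantum mechanics; see [MM, §2]. That a loop needs only one smoothing operator is familiar from the theory of traces [ST]. Spanning trees of short edges are a standard tool in renormalisation; see [DZ, §5.2]. For orientations of graphs see [CV].

## 2. Statement

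### The algebra

All spaces are $\mathbb Z/2$-graded, and the Koszul sign rule is in force.

A *Calabi–Yau elliptic space* consists of the following data.

- The algebra $A$ of smooth sections of a bundle of finite-dimensional graded associative complex algebras on a closed manifold $M$.
- An odd first-order derivation $Q$, with $Q^2=0$, making $A$ an elliptic complex.
- A functional $\operatorname{Tr}\colon A\to\mathbb C$ of parity $p$, the integral of a bundle map to densities. It vanishes on graded commutators and on the image of $Q$. The pairing $b(x\otimes y)=\operatorname{Tr}(xy)$ is fibrewise non-degenerate.

Fix a *compatible metric*. This is an $L^2$ inner product $\langle x,y\rangle=\operatorname{Tr}(x\,{*y})$, where $*$ is an antilinear bundle map of parity $p$ with ${**x}=(-1)^{|x|(p+1)}x$. Put

$$G=Q^\dagger,\qquad H=QG+GQ,\qquad U(t)=(1-dt\,G)\,e^{-tH}\quad(t\ge0).$$

For $t>0$, let $\omega(t)$ be the kernel of $U(t)$:

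$$(1\otimes b)(\omega(t)\otimes a)=U(t)a. \tag{1}$$

It is constructed in §3 and has parity $p$. In the notation of [C] it is $K_t+dt\,L_t$.

Tensor products are completed, so $A^{\otimes n}$ is a space of smooth sections over $M^n$. We call its factors *slots*. Our operators act on smooth forms in the length variables with values in these spaces. They are continuous and graded-linear over forms, so identities can be checked on decomposable tensors. An operator is *closed* if it graded-commutes with $D=d+Q$.

### Graphs

A *graph* $\gamma$ is a finite ribbon graph, possibly disconnected, with $n$ labelled univalent inputs and $m$ labelled univalent outputs. The remaining vertices are *internal* and have valence at least two.

Let $\operatorname{Met}(\gamma)\subset[0,\infty)^{E(\gamma)}$ consist of the lengths $t=(t_e)$ for which every cycle, and every path between distinct outputs, has positive length. Equivalently:

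> **(F)** The zero-length edges form a forest, and each of its trees contains at most one output.

The *open cell* $(0,\infty)^{E(\gamma)}$ is dense in $\operatorname{Met}(\gamma)$. The orbispace $\Gamma(n,m)$ is glued from the spaces $\operatorname{Met}(\gamma)$ by isomorphisms and two moves:

- *contraction* of a zero-length edge joining distinct internal vertices;
- *erasure* of a bivalent vertex between distinct edges, whose lengths are added.

Erasure leaves the graphs of [C]: those whose internal vertices are at least trivalent, and the exceptional intervals and circles. Allowing bivalent vertices lets us treat all of these alike.

Gluing outputs to inputs, which creates bivalent vertices, is the composition in a category $\Gamma$. Disjoint union makes it symmetric monoidal. The identities and symmetries are unions of zero-length intervals.

### The determinant line

A *word* for $\gamma$ lists every non-output vertex and every edge once, with a direction chosen on each edge. Give each letter parity $p$. The line $\det^p(\gamma)$ is spanned by the words, subject to one rule: swapping adjacent letters or reversing an edge multiplies a word by $(-1)^p$.

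For $p=0$ this line is trivial. For $p=1$ it is the determinant of the cellular cochain complex of $(\gamma,\text{outputs})$, and hence of its cohomology, as in [C, §4.3]. The usual isomorphisms of determinant lines read as follows.

- Contraction and erasure delete an adjacent pair $v\,e$, where $v$ is the head of $e$. This cancels the acyclic complex $v\mapsto e$.
- Gluing and disjoint union concatenate words.

The complex $C_*(\Gamma(n,m),\det^p)$ is spanned by symbols $\sigma\otimes w$, where $\sigma$ is a smooth simplex in some $\operatorname{Met}(\gamma)$ and $w\in\det^p(\gamma)$. We divide by degenerate simplices and by the identifications above. Composition and tensor product use the shuffle product $\sigma\times\tau$.

### The Feynman rule

Take one slot for each half-edge. At each input take one further slot, which holds the incoming element of $A$. Assign an operator of parity $p$ to each letter.

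- A non-output vertex $v$ acts on its slots, in cyclic order, by $T_v(a_0\otimes\dots\otimes a_k)=\operatorname{Tr}(a_0\cdots a_k)$.
- A directed edge $e$ acts by the operator $\omega_e$ which inserts $\omega(t_e)$ in its tail and head slots.

Call a word *ordered* if every edge stands to the right of its non-output endpoints. For an ordered word $w$, let $K_w$ be the composite of its letters. It is a smooth form on the open cell, with values in maps $A^{\otimes n}\to A^{\otimes m}$. For a word of the shape (vertices)(edges), this is the rule of [C, §4.5], with signs fixed by the Koszul convention.

**Theorem (Costello).** *For every Calabi–Yau elliptic space with a compatible metric, and all $n,m\ge0$:*

**(a)** *$K_w$ is closed, and $w\mapsto K_w$ defines a linear map on $\det^p(\gamma)$.*

**(b)** *$K_w$ extends uniquely to a smooth form on $\operatorname{Met}(\gamma)$.*

**(c)** *These forms are compatible with isomorphisms, contraction and erasure.*

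**(d)** *$K$ takes gluing to composition and disjoint union to tensor product. It preserves identities and symmetries.*

*Consequently $n\mapsto A^{\otimes n}$, $\alpha\mapsto\int_\alpha K$ is a differential graded symmetric monoidal functor from $C_*(\Gamma,\det^p)$ to complexes over $\mathbb C$.*

## 3. The heat operator

We use the spectral theorem for the non-negative self-adjoint elliptic operator $H$ in the following standard form [G, §1.6], [LM, Ch. III, §5]. There is an orthonormal basis of smooth homogeneous eigenvectors $\phi_j$, with eigenvalues $\lambda_j\ge0$. The sum $\sum_j(1+\lambda_j)^{-N}$ is finite for large $N$. Each $C^k$ norm of $\phi_j$ is bounded by a polynomial in $\lambda_j$.

**Lemma.**

1. *Applied in any one slot, $U(t)$ takes smooth sections continuously to sections that are smooth for $t\ge0$, including $t=0$.*
2. *For $t>0$, it has a smooth kernel $\omega(t)$.*
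3. *It is closed, $U(0)=1$, and $U(s)U(t)=U(s+t)$.*
4. *It is self-adjoint for $b$, that is, $b(U\otimes1)=b(1\otimes U)$.*

Here $U(0)$ and $U(s+t)$ denote pullbacks of forms.

*Proof.* 1. Write a smooth section as $u=\sum_j\phi_j\otimes u_j$, where $u_j$ depends on the remaining slots and parameters. The $j$th coefficient of $(1+H)^Nu$ is $(1+\lambda_j)^Nu_j$. So every derivative of $u_j$ is locally bounded by $(1+\lambda_j)^{-N}$ times a seminorm of $u$, for every $N$. Hence $\sum_je^{-t\lambda_j}\phi_j\otimes u_j$ converges with all derivatives for $t\ge0$. Finally, $G$ is a differential operator.

2\. The trace property and the formula for $**$ give

$$\operatorname{Tr}(xy)=\operatorname{Tr}(y\,{**x})=\langle y,*x\rangle. \tag{2}$$

Therefore $(1\otimes b)(\phi_j\otimes{*\phi_j}\otimes a)=(-1)^{|\phi_j|}\langle a,\phi_j\rangle\phi_j$. It follows that

$$\omega(t)=\sum_j(-1)^{|\phi_j|}\,U(t)\phi_j\otimes{*\phi_j} \tag{3}$$

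satisfies (1). The factors $e^{-t\lambda_j}$ make this series converge with all derivatives, locally uniformly for $t>0$.

3\. The operator $H$ commutes with $Q$ and $G$. Thus $[d,U]=-dt\,He^{-tH}$ and $[Q,U]=dt\,He^{-tH}$, which sum to zero. The semigroup law follows from $G^2=0$, and $U(0)=1$ is clear.

4\. For $y$ of parity opposite to $x$,

$$\operatorname{Tr}(y\,{*Gx})=\langle Qy,x\rangle=\operatorname{Tr}(Qy\cdot{*x})=(-1)^{|x|}\operatorname{Tr}(y\,Q{*x}).$$

So ${*Gx}=(-1)^{|x|}Q{*x}$. By (2), for all $y$,

$$\operatorname{Tr}(Gx\cdot y)=(-1)^{|x|}\langle y,Q{*x}\rangle=(-1)^{|x|}\langle Gy,*x\rangle=(-1)^{|x|}\operatorname{Tr}(x\cdot Gy).$$

Thus $G$ is self-adjoint for $b$. Since $Q$ is skew-adjoint for $b$, their graded commutator $H$ is self-adjoint. So is $e^{-tH}$, as one sees on pairs of eigenvectors, and hence so is $U$. ∎

## 4. Proof of the theorem

### The identity

Let $e$ be an edge which is not a loop, and whose head $v$ is not an output. Let $m_v$ multiply the other slots at $v$, in cyclic order starting after $e$, and put the product in the tail slot of $e$. There is at least one such slot, so $A$ need not have a unit.

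The operator $T_v$ pairs the head slot of $e$ with this product, by means of $b$. Therefore (1) says precisely that

$$T_v\,\omega_e=U(t_e)\,m_v. \tag{$\star$}$$

### (a) Symmetry and closedness

Each $T_v$ is closed, because $Q$ is a derivation and $\operatorname{Tr}\circ\,Q=0$.

Consider a single edge $e$ from an input $u$ to an input $v$, and let $\bar e$ be its reverse. By $(\star)$ and part 4 of the Lemma,

$$T_uT_v\,\omega_e=b(1\otimes U)=b(U\otimes1)=T_vT_u\,\omega_{\bar e}=(-1)^p\,T_uT_v\,\omega_{\bar e}.$$

By non-degeneracy, a smooth kernel $\kappa$ is determined by the bilinear form $T_uT_v\kappa$. Hence $\omega_{\bar e}=(-1)^p\omega_e$. Also $b(1\otimes U)$ is closed, so $T_uT_v(D\omega)=0$, and hence $D\omega=0$. Every $K_w$ is now a composite of closed operators, and so is closed.

Any ordered word can be brought to the shape (vertices)(edges) by moving edges past vertices that are not their endpoints. Two words of that shape differ by permuting vertices, permuting edges and reversing edges. Each swap exchanges two operators of parity $p$ on disjoint slots, so it contributes $(-1)^p$. Each reversal also contributes $(-1)^p$. These are the relations defining $\det^p(\gamma)$.

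### (b) Smoothness

Fix $t^0\in\operatorname{Met}(\gamma)$. Let $F$ consist of all the vertices together with the edges for which $t^0_e=0$. By (F), it is a forest with at most one output in each tree.

Root each tree at its output if it has one, and at any vertex otherwise. Direct the edges of $F$ away from the roots. List the non-root vertices $v_1,\dots,v_k$ so that parents precede children, and let $e_i$ be the edge of $F$ with head $v_i$. Then

$$w=(\text{non-output roots})\,(v_1e_1)\cdots(v_ke_k)\,(\text{edges not in }F)$$

is an ordered word. By $(\star)$, on the open cell,

$$K_w=\Big(\prod_{\text{non-output roots }r}T_r\Big)\;U(t_{e_1})m_{v_1}\cdots U(t_{e_k})m_{v_k}\;\Big(\prod_{e\notin F}\omega_e\Big). \tag{4}$$

Near $t^0$ the edges outside $F$ have positive length, so their kernels are smooth. Multiplication is restriction to a diagonal followed by a bundle map, and the trace is integration over $M$. Both preserve smooth sections. So does each $U(t_{e_i})$ for $t_{e_i}\ge0$, by part 1 of the Lemma.

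Thus the right side of (4) is smooth on a neighbourhood of $t^0$ in $\operatorname{Met}(\gamma)$. By (a), a change of word only changes a sign. The local extensions are unique, and agree on overlaps, because the open cell is dense.

By the same density, it suffices to check the remaining identities where all edges not being contracted have positive length.

### (c) Contraction and erasure

Compatibility with isomorphisms holds by construction.

Let $e$ run from $u$ to $v$, where these are distinct internal vertices. Choose the word (other vertices) $u\,v\,e$ (other edges). By $(\star)$,

$$T_uT_v\,\omega_e=T_u\,U(t_e)\,m_v.$$

At $t_e=0$ this is $T_um_v$. By associativity, that is the trace at the merged vertex of $\gamma/e$.

Now let $v$ be bivalent, the head of $e$ and the tail of $e'\ne e$. Choose the word (other vertices) $v\,e\,e'$ (other edges). By $(\star)$, the operator $T_v\,\omega_e\,\omega_{e'}$ inserts

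$$(U(t_e)\otimes1)\,\omega(t_{e'})=\omega(t_e+t_{e'}).$$

The equality holds because both sides are the kernel of $U(t_e)U(t_{e'})$.

In both cases we obtain the amplitude of the word with $v\,e$ deleted, as required.

### (d) Gluing

Let $w$ and $w'$ be ordered words for composable graphs $\gamma$ and $\gamma'$. Then $ww'$ is an ordered word for $\gamma\circ\gamma'$. An input of $\gamma$ carries the operator $b$, and so does the bivalent vertex that it becomes. Hence

$$K_{ww'}=K_wK_{w'}$$

by definition. For a disjoint union, the same equation reads $K_{ww'}=K_w\otimes K_{w'}$.

For an interval $e$ from an output to an input $v$, identity $(\star)$ gives $K_{ve}=U(t_e)$. At length zero this is the identity. A union of such intervals therefore acts by the corresponding permutation of slots.

### The functor

For a smooth $k$-simplex $\sigma$, normalise integration by

$$I_\sigma(\eta\otimes x)=(-1)^{k(k-1)/2}\Big(\int_\sigma\eta\Big)x.$$

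With this sign, the theorems of Stokes and Fubini read

$$QI_\sigma-(-1)^kI_\sigma D=I_{\partial\sigma},\qquad I_\sigma I_\tau=I_{\sigma\times\tau}.$$

Put $\int_{\sigma\otimes w}K=I_\sigma K_w$. The integral exists by (b) and vanishes on degenerate simplices. It is well defined on $C_*(\Gamma,\det^p)$ by (a) and (c). It is a chain map by Stokes' theorem, since $K_w$ is closed. By (d) and Fubini's theorem,

$$(I_\sigma K_w)(I_\tau K_{w'})=(-1)^{|w|\dim\tau}\,I_{\sigma\times\tau}K_{ww'}.$$

The right side is the integral over the composite of $\sigma\otimes w$ and $\tau\otimes w'$. The same computation applies to disjoint unions, and (d) gives the identities and symmetries. ∎

## 5. Two by-products

**Other propagators.** Section 4 uses the metric and ellipticity only through the Lemma. The theorem therefore holds for any even operator-valued form $U$ with the four properties listed there.

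**Infinite edges.** If $\lambda_j=0$, then $G\phi_j=0$, because $\|G\phi_j\|^2\le\langle H\phi_j,\phi_j\rangle$. The corresponding terms of (3) are constant, and the others decay exponentially in $t$. So (3) converges with all derivatives in the coordinate $1/t$, up to and including $t=\infty$. Formula (4) then extends each $K_w$ smoothly to metrics with infinite edges. This recovers [C, Lemma 4.5.5].
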